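\documentclass{amsart}
\usepackage{amssymb,tikz}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\el{el}
\DeclareMathOperator\codim{codim}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\II{\mathcal I}
\newcommand\MM{\mathcal M}
\newcommand\nn{\mathfrak n}
\newcommand\bb{\mathfrak b}
\newcommand\gl{\mathfrak{gl}}
\newcommand\defn[1]{{\bf #1}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{ex*}{Example}
\numberwithin{equation}{section}
\newcommand\stair{\foreach\rw/\cl in {1/2,1/3,1/4,2/3,2/4,3/4}
  \draw[gray] (\cl-.5,-\rw-.5) rectangle ++(1,1);
  \foreach\rw in {1,...,4} \node at (5.1,-\rw) {$\scriptstyle\rw$};}
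\tikzset{rp/.style={red,very thick,rounded corners=4pt},
  bp/.style={blue,very thick,densely dashed,rounded corners=4pt}}

\title{Pipe dreams for the Brauer loop scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In \cite{KZJ07} the stationary state of the Brauer loop model was identified with the list of degrees of the components of the \emph{Brauer loop scheme}. A combinatorial meaning for these integers has been available in the permutation sector, where the components are lower-upper varieties and the generic pipe dreams of \cite{KZJ25} apply. We introduce \emph{Brauer pipe dreams} and show that they count every entry of the stationary state. This is a Razumov--Stroganov correspondence for crossing loops.

The count comes from geometry. A single Gr\"obner degeneration of the whole scheme breaks each component into complete intersections of hyperplanes and quadrics, one for each pipe dream and each of multiplicity one. We compute the equivariant classes using a Yang--Baxter equation whose auxiliary space is an exterior power, and we reach each piece of the limit along explicit curves. We deduce positive pipe dream formul\ae, and Gr\"obner limit cycles, for all Borel orbit closures of square-zero upper triangular matrices, including the orbital varieties.
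\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Prior results on crossing loops}
A \defn{link pattern} is an involution of $\{1,\ldots,N\}$ with at most one fixed point, pictured as a set of chords of a disc which may cross. The \defn{Brauer loop model} \cite{MNR,dGN} is the following Markov chain on link patterns. Choose $i\in\ZZ/N$ uniformly. With probability $1/3$, swap the points $i$ and $i+1$. With probability $2/3$, join $i$ to $i+1$ and join their former partners to each other (a lone former partner becomes unmatched). Let $(\psi_\pi)$ be the stationary vector, scaled to have smallest entry $1$.

De Gier and Nienhuis \cite{dGN} observed that the $\psi_\pi$ are integers, and that some of them are the degrees of Knutson's lower-upper varieties \cite{Kn}. For instance, the patterns $i\leftrightarrow N+1-i$ with $N$ even give $1,3,31,1145,\ldots$, the degrees of the commuting varieties. Building on \cite{DFZJ}, Knutson and Zinn-Justin \cite{KZJ07} proved that every $\psi_\pi$ is the degree of a component of one scheme, the Brauer loop scheme.

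For noncrossing loops the corresponding integers count fully packed loop configurations. This is the conjecture of Razumov and Stroganov \cite{RS}, proved by Cantini and Sportiello \cite{CS}. One would like to know what the $\psi_\pi$ count. As far as we know, an answer has been given only in the \emph{permutation sector}, where $N=2n$ and the first $n$ points are matched to the last $n$. There $\psi_\pi$ is a $2$-enumeration of generic pipe dreams \cite{GZJ,KZJ24}, and \cite{KZJ25} explains this by degenerating the lower-upper varieties to quadratic complete intersections. For $N=8$ this sector holds $24$ of the $105$ patterns, and $4096$ of the total weight $82977$.

In this paper we give the count, and the degeneration behind it, for all link patterns.

\subsection{Brauer pipe dreams}
Let $\II_N$ be the set of all involutions of $\{1,\ldots,N\}$; our induction needs those with many fixed points too. An \defn{arc} of $\pi\in\II_N$ is a pair $(p,q)$ with $p<q=\pi(p)$, and $|\pi|$ is the number of arcs.

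Consider the staircase of squares $(i,j)$, $1\le i<j\le N$, in matrix coordinates. For $i\le j$, let $[i,j]$ be the vertical edge on the East side of position $(i,j)$. The edges $[i,N]$ form the East side of the staircase, and the edges $[j,j]$ lie along its diagonal.

A \defn{red pipe} is a path through the squares which starts on the East side, moves West and North, and ends at the top of a column. A \defn{blue pipe} starts on the East side, moves West and South, and ends at an edge $[j,j]$. (The edge $[N,N]$ by itself counts as a blue pipe.) The \defn{excess} of a horizontal edge is the number of red pipes crossing it minus the number of blue ones. A \defn{Brauer pipe dream} is a set $\delta$ of red and blue pipes such that
\begin{itemize}
\item each vertical edge carries at most one pipe;
\item each horizontal edge has excess $0$ or $1$;
\item a red pipe ends at the top of column $j$ if and only if a blue pipe ends at $[j,j]$, in which case the two are called \defn{partners};
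\item each red pipe starts in a higher row than its partner.
\end{itemize}
Many pipes may run side by side in a column, and the individual paths are part of the data. The \defn{connectivity} of $\delta$ is the involution which exchanges the starting rows of partners and fixes the other rows.

Put
\[
a_{ij}=A+z_i-z_j,\qquad b_{ij}=B-z_i+z_j,\qquad \hbar=A+B.
\]
Each square $(i,j)$ has one of three types:
\begin{itemize}
\item It is an \defn{elbow}, of weight $\hbar$, if some pipe turns in it.
\item It is an \defn{$L$-square}, of weight $b_{ij}$, if a red pipe crosses it horizontally, or if its vertical edges are empty and its horizontal edges have excess $1$.
\item It is a \defn{$U$-square}, of weight $a_{ij}$, if a blue pipe crosses it horizontally, or if its vertical edges are empty and its horizontal edges have excess $0$.
\end{itemize}
Write $\el(\delta)$ for the number of elbows and $\wt(\delta)$ for the product of all the weights. Let $G_\pi$ be the sum of $\wt(\delta)$ over the Brauer pipe dreams with connectivity $\pi$.

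\begin{thm}\label{thm:RS}
For every $N$ and every link pattern $\pi$,
\[
\psi_\pi=\sum_{\delta\text{ with connectivity }\pi}2^{\el(\delta)-\lfloor N/2\rfloor}.
\]
\end{thm}

In other words, take the pipe dreams with $\lfloor N/2\rfloor$ red pipes, and put one of two marks on each elbow other than the last turns of the red pipes. The connectivity of a uniformly random marked pipe dream has the stationary law of the Brauer loop model.

\begin{ex*}
There are two pipe dreams for $\pi=(12)(34)$. We draw red pipes solid and blue pipes dashed, and list the weights beside them.
\[
\begin{tikzpicture}[scale=.6,baseline=(current bounding box.center)]
\stair
\draw[rp] (4.8,-1)--(2,-1)--(2,-.3);
\draw[rp] (4.8,-3)--(4,-3)--(4,-.3);
\draw[bp] (4.8,-2)--(2.5,-2);
\draw[bp] (4.8,-4)--(4.4,-4);
\end{tikzpicture}
\quad
\begin{matrix}\hbar&b_{13}&b_{14}\\&a_{23}&a_{24}\\&&\hbar\end{matrix}
\qquad\qquad
\begin{tikzpicture}[scale=.6,baseline=(current bounding box.center)]
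\stair
\draw[rp] (4.8,-1)--(3,-1)--(3,-.3);
\draw[rp] (4.8,-3)--(4.15,-3)--(4.15,-.3);
\draw[bp] (4.8,-2)--(3.85,-2)--(3.85,-3)--(3.5,-3);
\draw[bp] (4.8,-4)--(4.4,-4);
\end{tikzpicture}
\quad
\begin{matrix}a_{12}&\hbar&b_{14}\\&a_{23}&\hbar\\&&\hbar\end{matrix}
\]
So $G_\pi=\hbar^2a_{23}b_{14}(a_{24}b_{13}+\hbar\,a_{12})$, and $\psi_\pi=1+2=3$.
\end{ex*}

Theorem \ref{thm:RS} also yields a very short positive recursion for $\psi$, in which arcs simply grow outward (corollary \ref{cor:grow}).

\subsection{Brauer loop varieties and their degeneration}
\subsubsection{The varieties}
Let $\nn\subset\bb\subset\gl_N$ be the strictly and the weakly upper triangular complex matrices, and let $B_+$ be the group of invertible elements of $\bb$. Put $\MM_N=\nn\times\gl_N/\bb$. A point $(U,L)$ has coordinates $U_{ij}$ and $L_{ji}$ for $i<j$, which together form a matrix $M$ with zero diagonal. The \defn{Brauer loop scheme} is
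\[
E=\{(U,L)\in\MM_N:\ U^2=0,\ \ UL+LU\text{ upper triangular}\}.
\]
The matrix $UL+LU$ is well defined modulo $\nn$, and $B_+$ acts on $E$ by conjugation.

For $\pi\in\II_N$ let $U_\pi$ be the sum of the matrix units $e_{pq}$ over the arcs of $\pi$, and let $O_\pi$ be its $B_+$-orbit. Melnikov \cite{Me} showed that $\{U\in\nn:U^2=0\}$ is the disjoint union of the $O_\pi$. Define, with reduced structure,
\[
E^\circ_\pi=\{(U,L)\in E: U\in O_\pi\},\qquad E_\pi=\overline{E_\pi^\circ}.
\]
The irreducible components of $E$ are the $E_\pi$ for link patterns $\pi$ \cite{KZJ07,Ro}. Our one input about the Markov chain is the main theorem of \cite{KZJ07}:
\begin{equation}\label{eq:KZJ}
\psi_\pi=\deg E_\pi\qquad\text{for every link pattern }\pi.
\end{equation}

Let $T$ be the product of the diagonal torus of $B_+$ with the two circles that scale $U$ and $L$. A $T$-stable subvariety $X\subseteq\MM_N$ has an equivariant class $[X]\in\ZZ[A,B,z_1,\ldots,z_N]$. The hyperplanes $U_{ij}=0$ and $L_{ji}=0$ have classes $a_{ij}$ and $b_{ij}$. Setting $A=B=1$ and $z=0$ in $[X]$ gives $\deg X$.

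\subsubsection{Fluxes}
Adapting \cite{KZJ25}, define the \defn{flux} through a vertical edge by
\[
\Phi_{[i,j]}=\sum_{k\le j}M_{ik}M_{ki}.
\]
To a Brauer pipe dream $\delta$ attach the subscheme $V_\delta\subseteq\MM_N$ with equations
\begin{equation}\label{eq:V}
\begin{aligned}
U_{ij}&=0&&\text{if $(i,j)$ is a $U$-square,}\\
L_{ji}&=0&&\text{if $(i,j)$ is an $L$-square,}\\
\Phi_e&=0&&\text{if the vertical edge $e$ is empty,}\\
\Phi_e&=\Phi_{e'}&&\text{if $e$ and $e'$ carry the same pipe, or two partners.}
\end{aligned}
\end{equation}

\subsubsection{Degeneration}
Fix an integer $K$, large in terms of $N$. Let $\lambda(\epsilon)$ multiply $U_{ij}$ by $\epsilon^{-iK^j}$ and $L_{ji}$ by $\epsilon^{iK^j}$. We write $\lim_\lambda X$ for the flat limit of $\lambda(\epsilon)X$ as $\epsilon\to0$. Here is our main result.

\begin{thm}\label{thm:main}
Let $\pi\in\II_N$.
\begin{enumerate}
\item $G_\pi=\hbar^{|\pi|}[E_\pi]$.
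\item The scheme $\lim_\lambda E_\pi$ is generically reduced, and $\delta\mapsto V_\delta$ is a bijection from the Brauer pipe dreams with connectivity $\pi$ to its irreducible components. Each $V_\delta$ is an integral complete intersection of coordinate hyperplanes and $\el(\delta)-|\pi|$ quadrics, and $\wt(\delta)=\hbar^{|\pi|}[V_\delta]$.
\end{enumerate}
\end{thm}

We make no claim about embedded components. Theorem \ref{thm:RS} follows from part (1) and \eqref{eq:KZJ} by taking degrees.

\begin{ex*}
The variety $E_{(12)(34)}$ is cut out by $U_{23}$, $L_{41}$ and the three quadrics
\[
\underline{U_{12}U_{24}}+U_{13}U_{34},\qquad \underline{U_{12}L_{31}}+U_{34}L_{42},\qquad \underline{U_{13}L_{31}-U_{24}L_{42}}.
\]
The underlined parts survive in the limit. They generate $\langle U_{24},L_{31}\rangle\cap\langle U_{12},\,U_{13}L_{31}-U_{24}L_{42}\rangle$, in agreement with the two pictures above.
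\end{ex*}

Forgetting $L$ gives a result in the spirit of \cite{KM,KW} for the orbit closures. Let $Z_\delta\subseteq\nn$ be the coordinate subspace on which $U_{ij}=0$ for all $U$-squares $(i,j)$ of $\delta$.

\begin{thm}\label{thm:orbit}
A Brauer pipe dream with connectivity $\pi$ has at least $\codim_\nn O_\pi$ $U$-squares; call it \defn{reduced} if equality holds. The fundamental cycle of $\lim_\lambda\overline{O_\pi}$ is the sum of the $Z_\delta$ over the reduced pipe dreams with connectivity $\pi$. Hence the class of $\overline{O_\pi}$ in $\nn$ is
\[
[\overline{O_\pi}]=\sum_{\delta\text{ reduced}}\ \prod_{(i,j)\text{ a $U$-square of }\delta}(A+z_i-z_j).
\]
\end{thm}

For noncrossing link patterns the $\overline{O_\pi}$ are the orbital varieties of $\{U^2=0\}$, and this is a positive formula for their extended Joseph polynomials.

\begin{rmk*}
In the permutation sector, $U$ has a single nonzero $n\times n$ block $X$. If $Y$ is the opposite block of $L$, the equations say that $XY$ and $YX$ are upper triangular. After the rows of $X$ and columns of $Y$ are reversed, $E_\pi$ is a lower-upper variety times an affine space. The blue pipes fill the bottom rows and cannot turn, so the red pipes form a generic pipe dream in the Northeast block. Theorem \ref{thm:main}(1) then becomes the formula of \cite{KZJ25} in which all pipes enter from the East.
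\end{rmk*}

\subsubsection{Methods and their sources}
The notion of flux and the form of theorem \ref{thm:main} come from \cite{KZJ25}. The recurrence in \S\ref{ssec:rec} is due to Knutson and Zinn-Justin for link patterns \cite{KZJ07,KZJ14}, and we extend it to all involutions by their method; see \cite{RW} for related recurrences for characteristic classes of the $O_\pi$. The operator in \S\ref{ssec:YB} is the rational $L$-operator of \cite{KRS} on an exterior power. Related structures appear in the fermionic vertex models of \cite{ABW} and the Pieri rules of \cite{FGX}.

Our treatment of the limit differs from that of \cite{KZJ25}, where it is bounded from above by finding enough equations. We bound it from below by constructing points (\S\ref{ssec:rankone}), and so need no equations for $E_\pi$ beyond those of $E$.

\section{The strata of the Brauer loop scheme}
\subsection{Dimensions and fluxes}
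Put $\Phi_i=\Phi_{[i,N]}=(UL+LU)_{ii}$ and $\Phi=(\Phi_1,\ldots,\Phi_N)$. On $E$ the map $\Phi$ is $B_+$-invariant. Let $\Lambda_\pi\subseteq\CC^N$ be the space of vectors that are constant on each arc of $\pi$ and zero at its fixed points. Call an element of $\Lambda_\pi$ \defn{$\pi$-generic} if its values on the $|\pi|$ arcs are distinct and nonzero.

\begin{lem}\label{lem:dim}
$E^\circ_\pi$ is a vector bundle over $O_\pi$, of total dimension $\binom N2+|\pi|$, and $\Phi(E_\pi)=\Lambda_\pi$.
\end{lem}

\begin{proof}
By equivariance it suffices to study the fiber over $U=U_\pi$. This is the kernel of the endomorphism $L\mapsto UL+LU$ of $\gl_N/\bb$, whose transpose for the trace form is the endomorphism $X\mapsto UX+XU$ of $\nn$. Let $D$ be diagonal, with $-1$ at the right ends of arcs and $1$ elsewhere. Then $UD=-DU$, so $U(DX)+(DX)U=D[X,U]$. The fiber therefore has codimension $\dim[\nn,U]$.

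The brackets of $U$ with diagonal matrices span the $e_{pq}$ for arcs $(p,q)$, while all elements of $[\nn,U]$ vanish in those positions. Hence $\dim O_\pi=\dim[\bb,U]=\dim[\nn,U]+|\pi|$, which gives the dimension.

On the fiber, $\Phi_p=\Phi_q=L_{qp}$ for each arc, and $\Phi_i=0$ at fixed points. Every combination of the $e_{qp}$ over arcs lies in the fiber, so the image of $\Phi$ is $\Lambda_\pi$.
\end{proof}

The next lemma recognizes points of $E_\pi$ and puts them in a normal form.

\begin{lem}\label{lem:normal}
Let $(U,L)\in E$ have $\pi$-generic flux and $\rank U\le|\pi|$. Then $(U,L)\in E_\pi^\circ$. Moreover, it is conjugate under a unipotent element of $B_+$ to the image of a pair of matrices $(U_0,L_0)$ such that the nonzero entries of $U_0$ are exactly at the arcs of $\pi$, and $U_0L_0+L_0U_0=\diag(\Phi)$.
\end{lem}

\begin{proof}
Choose a matrix representing $L$. Then $\mu=UL+LU$ is upper triangular, and it commutes with $U$ because $U^2=0$. After a unipotent conjugation, the semisimple part of $\mu$ is $\diag(\Phi)$. Both $U$ and $\mu$ commute with it. They are thus block diagonal, with one block for each arc and one for the set of fixed points, and each block of $\mu$ is the anticommutator of the corresponding blocks of $U$ and $L$.

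On the block of an arc $(p,q)$ the matrix $\mu$ is invertible, so $U_{pq}\ne0$. These entries use up the rank of $U$. Hence $U$ vanishes on the remaining block, and so does $\mu$. In particular $U\in O_\pi$. Finally, adding a multiple of $e_{pp}\in\bb$ to $L$ adds a multiple of $e_{pq}$ to $\mu$, and this clears the entries $\mu_{pq}$.
\end{proof}

\subsection{The last column}
From now on $m=N-1$. Identify $\MM_N$ with $\MM_m\times\CC^m\times\CC^m$ by
\[
U=\begin{pmatrix}U'&v\\0&0\end{pmatrix},\qquad L=\begin{pmatrix}L'&0\\\ell&0\end{pmatrix},
\]
where $v$ is a column vector and $\ell$ a row vector. The equations of $E$ become
\begin{equation}\label{eq:block}
U'^2=0,\qquad U'v=0,\qquad \ell U'=0,\qquad U'L'+L'U'+v\ell\ \text{ upper triangular}.
\end{equation}
If $\Phi'$ is the flux of $(U',L')$, then $\Phi_i=\Phi'_i+v_i\ell_i$ for $i\le m$, and $\Phi_N=\ell v$.

Let $\pi'\in\II_m$ be obtained from $\pi$ by deleting $N$ and fixing its partner, if it has one. Put $k=|\pi'|$ and $r=|\pi|\in\{k,k+1\}$. Call $\pi$ \defn{sorted} if the arcs of $\pi'$ have left ends $1,\ldots,k$, and $\pi(N)\in\{k+1,N\}$.

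\begin{lem}\label{lem:sorted}
If $\pi$ is sorted, then $E_\pi=E_{\pi'}\times\{\ell_1=\cdots=\ell_k=0,\ v_{r+1}=\cdots=v_m=0\}$.
\end{lem}

\begin{proof}
Every $U'\in O_{\pi'}$ has image $\langle e_1,\ldots,e_k\rangle$ and kills $e_1,\ldots,e_r$. Also $v\ell$ is upper triangular on the right-hand side. So \eqref{eq:block} holds there, and $\rank U\le r$. A general point has $\pi$-generic flux, hence lies in $E_\pi$ by lemma \ref{lem:normal}. Both sides are irreducible of dimension $\binom N2+r$.
\end{proof}

\section{Columns and the Yang--Baxter equation}
\subsection{Columns as sequences of sets}\label{ssec:col}
Fix $\pi\in\II_N$. We describe the possibilities for column $N$ of a pipe dream with connectivity $\pi$. Give each arc of $\pi$ not containing $N$ a red \defn{color} and a blue color, called partners. If $\pi(N)\ne N$, add one more red color $*$, for the pipe that ends at the top of this column. Add also a color $0$, meaning ``no pipe''.

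Let $c=c_1\cdots c_m$ be the word of colors on the East edges of the column; it is determined by $\pi$. Let $d=d_1\cdots d_m$ be the word on the West edges. Number the horizontal edges of the column $0,\ldots,m$ from the top, and put
\[
S_i=\{\text{red pipes not crossing edge }i\}\cup\{\text{blue pipes crossing edge }i\}\cup\{0,\text{ if edge $i$ has excess }1\}.
\]
Each $S_i$ has $|\pi|$ elements. The set $S_m$ consists of all the red colors, and $S_0$ is $S_m$ with $*$, if present, replaced by $0$. As multisets,
\begin{equation}\label{eq:cons}
S_{i-1}+\{c_i\}=S_i+\{d_i\}\qquad(1\le i\le m).
\end{equation}
For the nonzero colors this is clear by following the pipes, and for $0$ it then follows by counting.

Conversely, suppose a word $d$ and sets $S_i$ satisfy \eqref{eq:cons} with these $S_0$ and $S_m$. Then $d$ omits $*$ and contains each other nonzero color once. A red color other than $*$ is already in $S_0$, so it occurs in $d$ no later than in $c$. A blue color is not in $S_0$, so it occurs in $d$ no earlier than in $c$. The pipes can therefore be drawn, and the excess of edge $i$ is the multiplicity of $0$ in $S_i$. We call such data a \defn{column} $\kappa$ for $\pi$. The types of its squares are
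\begin{equation}\label{eq:types}
\text{elbow: }c_i\ne d_i;\qquad \text{$L$-square: }c_i=d_i\in S_{i-1};\qquad \text{$U$-square: }c_i=d_i\notin S_{i-1}.
\end{equation}

If two partners occupy rows $p'<q'$ in $c$, and rows $p,q$ respectively in $d$, then
\begin{equation}\label{eq:grow}
p\le p'<q'\le q.
\end{equation}
In particular $c_i$ and $d_i$ are never partners. The pairs $(p,q)$ are the arcs of an involution $\pi\backslash\kappa\in\II_m$. A pipe dream with connectivity $\pi$ is the same as a column $\kappa$ together with a pipe dream with connectivity $\pi\backslash\kappa$. For a family of polynomials $F=(F_\rho)_{\rho\in\II_m}$ define
\[
(\mathsf TF)_\pi=\sum_{\kappa}\wt(\kappa)\,F_{\pi\backslash\kappa}.
\]
Then $G_\pi=(\mathsf TG)_\pi$.

\subsection{The exchange relation}\label{ssec:YB}
Let $s_i=(i\ i+1)$ act on polynomials by swapping $z_i$ and $z_{i+1}$, and put $u=z_i-z_{i+1}$. Given a family $(F_\pi)$, write $\tilde F_\pi=F_\pi/a_{i,i+1}$. The family satisfies the \defn{exchange relation} at $i$ if, whenever $\pi(i)\ne i+1$,
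\begin{equation}\label{eq:exch}
(\hbar-u)\,s_i\tilde F_\pi=
\begin{cases}(\hbar-u)\tilde F_\pi&\text{if $\pi$ fixes $i$ and $i+1$,}\\
\hbar\tilde F_\pi+u\tilde F_{s_i\pi s_i}&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{prop:YB}
Let $1\le i<m$. If $(F_\rho)_{\rho\in\II_m}$ satisfies the exchange relation at $i$, then so does $\mathsf TF$.
\end{prop}

\begin{proof}
Fix $\pi$ with $\pi(i)\ne i+1$, and let $r=|\pi|$. Let $W$ be the vector space with the colors as a basis. Order the colors, so that words index a basis of $W^{\otimes m}$ and $r$-element sets $S$ index a basis $e_S$ of $\bigwedge^rW$. On $W^{\otimes m}\otimes\bigwedge^rW$ put
\[
\Omega_j=\sum_{\gamma,\gamma'}e_{\gamma'\gamma}^{(j)}\otimes e_{\gamma\gamma'},\qquad \mathcal L_j=a_{jN}-\hbar\,\Omega_j.
\]
Here $\gamma,\gamma'$ run over colors, the first matrix unit acts on the $j$th copy of $W$, and the second acts on $\bigwedge^rW$ as an element of $\gl(W)$. Let $\mathcal T$ be the operator on $W^{\otimes m}$ obtained as the matrix element of $\mathcal L_m\cdots\mathcal L_1$ from $e_{S_0}$ to $e_{S_m}$.

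\emph{Step 1: $\mathcal T$ gives the column weights.} For a word $w$, let $\sgn(w)$ be $-1$ to the number of its strict inversions. Write $[S]$ for the increasing word of a set $S$. The nonzero entries of $\mathcal L_j$, from $(\gamma,S)$ to $(\gamma',S')$, are those allowed by \eqref{eq:cons}, and they are as follows:
\[
\begin{array}{c|c|c}
&\text{entry}&\sgn([S]\gamma)\,\sgn(\gamma'[S'])\\\hline
\gamma=\gamma'\notin S&a_{jN}&(-1)^r\\
\gamma=\gamma'\in S&a_{jN}-\hbar=-b_{jN}&(-1)^{r-1}\\
\gamma\notin S,\ \gamma'\in S&-\eta\hbar&(-1)^{r+1}\eta
\end{array}
\]
In the last line $e_{\gamma\gamma'}e_S=\eta\, e_{S'}$; the sign is found by moving $\gamma$ to the front, swapping it with $\gamma'$, and sorting. In each line, the entry equals the weight of the square times $(-1)^r$ times the sign in the last column. That sign is also the ratio of the signs of two consecutive words $d_1\cdots d_j[S_j]c_{j+1}\cdots c_m$, so the signs telescope along the column. We get
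\[
\mathcal Tc=\pm\sgn(c)\sum_\kappa\sgn(d)\wt(\kappa)\,d,
\]
with the same sign $\pm$ for all rearrangements of $c$.

\emph{Step 2: the Yang--Baxter equation.} Let $\sigma$ swap factors $i$ and $i+1$ of $W^{\otimes m}$, and put $\check R=\hbar-u\sigma$. The operator $\Omega_i$ commutes with the diagonal action of $\gl(W)$ on its two factors, hence with $\sigma+\Omega_{i+1}$. So $[\Omega_i,\Omega_{i+1}]=(\Omega_{i+1}-\Omega_i)\sigma$. Since $a_{iN}-a_{i+1,N}=u$, expanding gives
\[
\check R\cdot s_i(\mathcal L_{i+1}\mathcal L_i)-\mathcal L_{i+1}\mathcal L_i\check R
=u\hbar^2\big(\Omega_{i+1}-\Omega_i-[\Omega_i,\Omega_{i+1}]\sigma\big)=0,
\]
where $s_i$ acts only on the variables $z$. Thus $\check R\,(s_i\mathcal T)=\mathcal T\check R$.

\emph{Step 3.} Suppose a word $d$ omits $*$, contains each other nonzero color once, and has each red color before its partner. It then encodes some $\rho\in\II_m$, and we set $f(d)=\sgn(d)\tilde F_\rho$. Extend $f$ by zero to the other words, and then linearly. For a word $d$ encoding an involution, with $d_i,d_{i+1}$ not partners, the two cases of \eqref{eq:exch} both read
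\[
(\hbar-u)\,s_if(d)=f(\check Rd).
\]
This applies to every word in $\mathcal Tc$: by \eqref{eq:grow}, partners in rows $i,i+1$ of $d$ would force $\pi(i)=i+1$. Therefore
\[
(\hbar-u)\,s_i\big(f(\mathcal Tc)\big)=f\big(\check R\,(s_i\mathcal T)c\big)=f(\mathcal T\check Rc)=\hbar f(\mathcal Tc)-uf(\mathcal T\sigma c).
\]
By step 1, $f(\mathcal Tc)=\pm\sgn(c)(\mathsf TF)_\pi/a_{i,i+1}$, and likewise for $\sigma c$, which is the East word of $s_i\pi s_i$. So the last display is \eqref{eq:exch} for $\mathsf TF$.
\end{proof}

\section{The equivariant classes}
\subsection{The geometric recurrence}\label{ssec:rec}
\begin{prop}\label{prop:rec}
The family $([E_\pi])_{\pi\in\II_N}$ satisfies the exchange relation at every $i<N$.
\end{prop}

\begin{proof}
Let $P$ be the parabolic subgroup generated by $B_+$ and $s_i$. Let $\mathfrak p$ be its Lie algebra, with nilradical $\mathfrak u=\{U\in\nn:U_{i,i+1}=0\}$. On the $P$-module $\overline\MM=\mathfrak u\times\gl_N/\mathfrak p$, the matrix $\mu=UL+LU$ is well defined modulo $\mathfrak u$.

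Suppose $\pi(i)\ne i+1$. Then $O_\pi\subseteq\mathfrak u$, so on $E_\pi$ the coordinate $U_{i,i+1}$ vanishes and $L_{i+1,i}$ is free. Dropping these two coordinates gives a $B_+$-stable subvariety $X_\pi\subseteq\overline\MM$, of class $[X_\pi]=[E_\pi]/a_{i,i+1}$. Write the block of $\mu$ in rows and columns $i,i+1$ on $X_\pi$ as
\[
\begin{pmatrix}\Phi_i&\nu\\0&\Phi_{i+1}\end{pmatrix}.
\]

If $\pi$ fixes $i$ and $i+1$, this block vanishes by the normal form of lemma \ref{lem:normal}. Any $P$-conjugate of a general point then satisfies the equations of $E$, with the same rank and flux. So $X_\pi$ is $P$-stable by the same lemma, and $s_i[X_\pi]=[X_\pi]$.

Otherwise $\Phi_i\ne\Phi_{i+1}$ generically on $X_\pi$. Consider the proper map $\varpi:P\times^{B_+}X_\pi\to\overline\MM$. By localization on $P/B_+$, it pushes the fundamental class forward to $(s_i[X_\pi]-[X_\pi])/u$. The function $\mu_{i+1,i}\circ\varpi$ has weight $\hbar-u$. We compute the pushforward of its divisor.

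Let $(\alpha,\beta)$ be the second row of the $2\times2$ block of $g\in P$. Up to a unit, the value of the function at $(g,x)$ is
\[
\alpha\,\big(\beta(\Phi_i-\Phi_{i+1})-\alpha\nu\big),
\]
with $\Phi$ and $\nu$ evaluated at $x$. Over $\Phi_i\ne\Phi_{i+1}$ the divisor therefore has two components, both of multiplicity one. The first maps isomorphically to $X_\pi$. On the second, $g\cdot x$ satisfies the equations of $E$ with $\Phi_i$ and $\Phi_{i+1}$ exchanged. It also determines $gB_+$, which corresponds to an eigenline of its block. By lemmas \ref{lem:dim} and \ref{lem:normal}, this component maps birationally to $X_{s_i\pi s_i}$.

Any further component lies over $\Phi_i=\Phi_{i+1}$. Its image satisfies the equations of $E$, has $\rank U\le|\pi|$, and has flux in a space of dimension $|\pi|-1$. By lemma \ref{lem:dim}, the only subvarieties of dimension $\dim X_\pi$ with the first two properties are of the form $X_\rho$ with $|\rho|=|\pi|$, and these fail the third. So further components push forward to zero, and
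\[
[X_\pi]+[X_{s_i\pi s_i}]=(\hbar-u)\,\frac{s_i[X_\pi]-[X_\pi]}{u}.
\]
This rearranges to \eqref{eq:exch}.
\end{proof}

\subsection{The pipe dream formula}
\begin{proof}[Proof of theorem \ref{thm:main}(1)]
Put $F_\pi=\hbar^{|\pi|}[E_\pi]$ in all sizes. For $N=1$ we have $F=G=1$, so it suffices to prove $F_\pi=(\mathsf TF)_\pi$.

Suppose first that $\pi$ is sorted, with $k$ and $r$ as in lemma \ref{lem:sorted}. The red pipes other than $*$ fill the top $k$ rows, so they cannot turn in column $N$. No red pipe then crosses a horizontal edge below row $r$, and since the excess is nonnegative, no blue pipe turns either. There is just one column $\kappa$. It has $\pi\backslash\kappa=\pi'$ and weight
\[
b_{1N}\cdots b_{kN}\ \hbar^{r-k}\ a_{r+1,N}\cdots a_{mN}.
\]
So $F_\pi=(\mathsf TF)_\pi$ by lemma \ref{lem:sorted}.

Any $\pi$ can be sorted by conjugations $\pi\mapsto s_i\pi s_i$ with $i<m$ and $\pi(i)\ne i+1$. Indeed, move the red letters other than $*$ to the front of $c$ by adjacent swaps, and then move $*$ up to them; a red letter moving left never meets its partner. By propositions \ref{prop:rec} and \ref{prop:YB}, both $F$ and $\mathsf TF$ satisfy \eqref{eq:exch} at these $i$. That relation determines the member indexed by $s_i\pi s_i$ from the one indexed by $\pi$, so the two families agree.
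\end{proof}

\subsection{Consequences for the stationary state}
The vector $\psi$ is invariant under rotation, so for odd $N$ we may always take the unmatched point to be $N$. The following rule then computes all of $\psi$.

\begin{cor}\label{cor:grow}
Let $\pi$ be a link pattern of size $N\ge2$, fixing $N$ if $N$ is odd. A \defn{growth} of $\pi$ replaces each arc $(p',q')$ with $q'<N$ by an arc $(p,q)$ with $1\le p\le p'<q'\le q\le N-1$, all the new endpoints being distinct. It produces a link pattern $\rho$ of size $N-1$, and
\[
\psi_\pi=\sum_{\text{growths}}2^{\#\{\text{endpoints that move}\}}\,\psi_\rho.
\]
In particular every entry of $\psi$ is odd.
\end{cor}

\begin{proof}
Here $c$ contains no $0$, and $d$ contains as many $0$s as $S_0$ does. The condition on the excess is then automatic, so columns are the same as growths. By \eqref{eq:types}, the elbows are in the starting rows of the endpoints that move and in the row of $*$. Now use theorem \ref{thm:RS}. Exactly one growth moves nothing, which gives the parity by induction.
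\end{proof}

\begin{ex*}
For $N=4$ the noncrossing patterns have $\psi=3$ and the crossing one has $\psi=1$. For $N=5$ the patterns $(12)(34)$, $(14)(23)$, $(13)(24)$ get $3+4\cdot1=7$, $3$ and $1$. For $N=6$,
\begin{align*}
\psi_{(16)(25)(34)}&=7\cdot2+3\,(1+4)+1\cdot2=31,\\
\psi_{(12)(34)(56)}&=7\,(1+2)+3\,(2+4)+1\,(4+4+8+8)=63.
\end{align*}
The first is the degree of the $3\times3$ commuting variety. No rotation of the second pattern lies in the permutation sector.
\end{ex*}

\section{The degeneration}
We degenerate one column at a time, starting from the East. Let $\lambda_N(\epsilon)$ multiply $v_i$ by $\epsilon^{-i}$ and $\ell_i$ by $\epsilon^i$, and fix $\MM_m$. Let $\lambda'$ act as $\lambda$ does on $\MM_m$, and fix $v$ and $\ell$. For $K$ large,
\begin{equation}\label{eq:iter}
\lim\nolimits_\lambda E_\pi=\lim\nolimits_{\lambda'}\big(\lim\nolimits_{\lambda_N}E_\pi\big),
\end{equation}
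because the weights of $\lambda$ compare the monomials of a finite universal Gr\"obner basis first by $\lambda_N$ and then by $\lambda'$; see \cite[chapter 1]{St}.

\subsection{The variety of a column}
Fix a column $\kappa$ for $\pi$, and let $\rho=\pi\backslash\kappa$. Attach to each color $\gamma$ a function $t_\gamma$ on $\MM_N$ as follows. Put $t_0=0$. For both colors of an arc $(p,q)$ of $\rho$, put $t_\gamma=\Phi'_p$. If $c_i=*$, put $t_*=t_{d_i}+v_i\ell_i$. Let $Y_\kappa\subseteq\MM_N$ be defined by
\begin{equation}\label{eq:Y}
v_i=0\ \text{ on $U$-squares},\qquad \ell_i=0\ \text{ on $L$-squares},\qquad v_i\ell_i=t_{c_i}-t_{d_i}\ \text{ on elbows}.
\end{equation}
The equation in the row of $*$ is vacuous, and $t_*$ appears in no other. Note that $v_i\ell_i=t_{c_i}-t_{d_i}$ holds on $Y_\kappa$ for every $i$. For a subscheme $X\subseteq\MM_m$, let $X^\kappa$ be its preimage in $Y_\kappa$.

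\begin{lem}\label{lem:Y}
The projection $Y_\kappa\to\MM_m$ is flat. If $X$ is integral and its general point has $\rho$-generic flux, then $X^\kappa$ is integral of dimension $\dim X+m+|\pi|-|\rho|$, and its general point has $\pi$-generic flux.
\end{lem}

\begin{proof}
Each row either adjoins free variables, or passes from a ring $R$ to $R[v_i,\ell_i]/(v_i\ell_i-f)$ with $f=t_{c_i}-t_{d_i}$. This ring is free over $R$, and is a domain if $R$ is a domain and $f\ne0$. On $X$ we do have $f\ne0$, since $c_i$ and $d_i$ are distinct and not partners. The row of $*$ adds two dimensions and every other row adds one.

On $X^\kappa$ we have $\Phi_i=t_{d_i}+v_i\ell_i=t_{c_i}$ for $i\le m$, and $\Phi_N=\sum_i(t_{c_i}-t_{d_i})$. The latter is $t_*$ if $\pi(N)\ne N$, and $0$ otherwise. Since $t_*$ varies freely in the fibers, the flux is generically $\pi$-generic.
\end{proof}

\subsection{A rank one perturbation}\label{ssec:rankone}
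By \eqref{eq:block}, the anticommutator of $U'$ and $L'$ on $E$ differs from an upper triangular matrix by $v\ell$. We will choose this anticommutator to be \emph{lower} triangular. The sets $S_i$ turn out to record the zeros and poles of its eigenvectors. Write $X_<$ for the strictly lower triangular part of a matrix $X$.

\begin{lem}\label{lem:h}
Let $t_\gamma$ be complex numbers indexed by the colors, distinct except that partners may have equal values. Let $(v,\ell)$ satisfy \eqref{eq:Y}, including the equation in the row of $*$. Put
\[
\Delta=\diag(t_{d_1},\ldots,t_{d_m}),\qquad H=\Delta-(v\ell)_<.
\]
There is a lower unitriangular matrix $h$ such that
\begin{enumerate}
\item[(a)] $H=h\Delta h^{-1}$;
\item[(b)] $(\ell h)_j=0$ if $d_j$ is red;
\item[(c)] $(h^{-1}v)_j=0$ if $d_j\notin S_0$, in particular if $d_j$ is blue;
\item[(d)] $he_{pq}h^{-1}$ is strictly upper triangular for every arc $(p,q)$ of $\rho$.
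\end{enumerate}
\end{lem}

\begin{proof}
Assume first that all the $t_\gamma$ are distinct. Define
\[
Q_i(x)=\prod_{\gamma\in S_i}(x-t_\gamma),\qquad y_i(x)=\frac{v_i\,Q_{i-1}(x)}{x-t_{d_i}}.
\]
If $v_i\ne0$, square $i$ is not a $U$-square, so $d_i\in S_{i-1}$. Hence $y_i$ is a polynomial. By \eqref{eq:cons} we have $(x-t_{d_i})Q_i=(x-t_{c_i})Q_{i-1}$, and therefore
\begin{equation}\label{eq:tele}
\ell_i\,y_i=Q_{i-1}-Q_i.
\end{equation}

If square $j$ is an $L$-square, take column $j$ of $h$ to be $e_j$. As $\ell_j=0$, this column satisfies $Hh=h\Delta$ and (b). For any other square, $d_j\notin S_j$, and we put
\begin{equation}\label{eq:h}
h_{ij}=-\ell_j\,\frac{y_i(t_{d_j})}{Q_j(t_{d_j})}\qquad(i>j).
\end{equation}
Summing \eqref{eq:tele} gives
\[
\sum_{k=j}^i\ell_kh_{kj}=\ell_j\,\frac{Q_i(t_{d_j})}{Q_j(t_{d_j})}\qquad(i\ge j).
\]
The case $i=m$ proves (b), since $S_m$ contains all red colors. For $i>j$ we also get
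\[
(Hh)_{ij}=t_{d_i}h_{ij}-v_i\ell_j\frac{Q_{i-1}(t_{d_j})}{Q_j(t_{d_j})}=t_{d_i}h_{ij}+(t_{d_j}-t_{d_i})h_{ij}=h_{ij}\,t_{d_j},
\]
which proves (a).

Next, \eqref{eq:tele} shows that the vector $y(x)$ satisfies $(x-H)y(x)=Q_0(x)\,v$. By (a),
\[
(x-t_{d_j})\,(h^{-1}y(x))_j=Q_0(x)\,(h^{-1}v)_j.
\]
Setting $x=t_{d_j}$ proves (c).

For (d), note that $H+v\ell$ is upper triangular with diagonal $(t_{c_i})$. By (a) and (b), $he_p$ is a right eigenvector of it with eigenvalue $t_{d_p}$. By (a) and (c), $e_q^Th^{-1}$ is a left eigenvector with eigenvalue $t_{d_q}$. These two eigenvalues occur on the diagonal only in the rows $p'$ and $q'$ of \eqref{eq:grow}. So $he_p$ is supported in positions $\le p'$, and $e_q^Th^{-1}$ in positions $\ge q'$. As $p'<q'$, their product is strictly upper triangular.

Now allow partners to have equal values. On every elbow $t_{c_i}\ne t_{d_i}$, so $v_i\ne0$. We may thus perturb the values of the blue colors, keep $v$ fixed, and adjust the $\ell_i$ on elbows to preserve \eqref{eq:Y}. Properties (a)--(d) are closed, so it suffices to show that $h$ has a limit as the perturbation is removed. A nonzero entry \eqref{eq:h} equals
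\[
-v_i\ell_j\prod_{\gamma\in S_{i-1}\setminus\{d_i\}}(t_{d_j}-t_\gamma)\Big/\prod_{\gamma\in S_j}(t_{d_j}-t_\gamma).
\]
The only factor of the denominator that can tend to zero is the one where $\gamma$ is the partner of $d_j$. Use the notation of \eqref{eq:grow} for this pair. If $j=p$, the partner is blue and is absent from $S_k$ for $k<q'$, so there is no such factor. If $j=q$, the partner is red. It lies in $S_k$ for all $k\ge p'$, and it is not $d_i$ because $i>q>p$. So the factor cancels against the numerator.
\end{proof}

\subsection{Degenerating one column}
\begin{prop}\label{prop:one}
For every column $\kappa$ for $\pi$, we have $(E_{\pi\backslash\kappa})^\kappa\subseteq\lim_{\lambda_N}E_\pi$.
\end{prop}

\begin{proof}
Let $\rho=\pi\backslash\kappa$. By lemma \ref{lem:Y}, it suffices to reach a general point $(x,v,\ell)$ of $(E_\rho)^\kappa$. Its values $t_\gamma$ satisfy the hypotheses of lemma \ref{lem:h}; take $\Delta$ and $h$ from there. By lemma \ref{lem:normal}, $x=g\cdot(U_0,L_0)$, where $g$ is upper unitriangular, $U_0$ is supported exactly on the arcs of $\rho$, and $U_0L_0+L_0U_0=\Delta$.

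Let $D=\diag(\epsilon,\epsilon^2,\ldots,\epsilon^m)$, and put
\[
v_\epsilon=Dv,\qquad\ell_\epsilon=\ell D^{-1},\qquad h_\epsilon=DhD^{-1}.
\]
Properties (a)--(d) hold for this triple as well. Consider
\[
x_\epsilon=(U',\,L',\,v_\epsilon,\,\ell_\epsilon),\qquad U'=h_\epsilon U_0h_\epsilon^{-1},\quad L'=h_\epsilon L_0h_\epsilon^{-1}.
\]
By (d), $U'$ is strictly upper triangular, so $x_\epsilon$ defines a point of $\MM_N$. We check \eqref{eq:block}. Clearly $U'^2=0$. Properties (c) and (b) give $U'v_\epsilon=0$ and $\ell_\epsilon U'=0$. By (a),
\[
U'L'+L'U'+v_\epsilon\ell_\epsilon=\Delta-(v_\epsilon\ell_\epsilon)_<+v_\epsilon\ell_\epsilon
\]
is upper triangular, with diagonal $(t_{c_i})$. So $x_\epsilon\in E$, and its flux is $\pi$-generic.

The matrix $U$ of $x_\epsilon$ has rank at most $|\rho|+1$, which is $|\pi|$ if $\pi(N)\ne N$. If $\pi(N)=N$, then $S_0$ contains only red colors. In that case (c) puts $v_\epsilon$ in the image of $U'$, and the rank is $|\rho|=|\pi|$. Either way $x_\epsilon\in E_\pi$, by lemma \ref{lem:normal}.

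Act on $x_\epsilon$ by $\diag(g,1)\in B_+$ and then by $\lambda_N(\epsilon)$. We find that $\lambda_N(\epsilon)E_\pi$ contains
\[
\big(gh_\epsilon\cdot(U_0,L_0),\ \ (D^{-1}gD)\,v,\ \ \ell\,(D^{-1}gD)^{-1}\big).
\]
Since $h$ is lower unitriangular and $g$ is upper unitriangular, both $DhD^{-1}$ and $D^{-1}gD$ tend to the identity as $\epsilon\to0$. So this point tends to $(x,v,\ell)$.
\end{proof}

\subsection{Degenerating all the columns}
\begin{proof}[Proof of theorem \ref{thm:main}(2)]
Let $\delta$ consist of a last column $\kappa$ and a smaller pipe dream $\delta'$. Modulo the equations of $V_{\delta'}$, the remaining equations \eqref{eq:V} are the linear ones in \eqref{eq:Y}, the equations $\Phi_i=t_{c_i}$ for $i\le m$, and the equation $\Phi_N=t_*$ or $\Phi_N=0$. As in the proof of lemma \ref{lem:Y}, these are equivalent to \eqref{eq:Y}. Hence $V_\delta=(V_{\delta'})^\kappa$.

By induction and lemma \ref{lem:Y}, $V_\delta$ is integral of dimension $\binom N2+|\pi|=\dim E_\pi$, and its general point has $\pi$-generic flux. It is cut out by one equation for each square, except for the last turn of each red pipe. That makes $\binom N2-|\pi|$ equations, equal to the codimension. So $V_\delta$ is a complete intersection as stated, and multiplying the weights of its equations gives $[V_\delta]=\hbar^{-|\pi|}\wt(\delta)$.

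The variety $V_\delta$ determines $\delta$. At a general point, two vertical edges have the same nonzero flux exactly when they carry pipes from the same pair of partners. For each $j$, a pair occupies two of the edges $[i,j]$ or none, and the upper one is red. This recovers all the pipes.

The group $\lambda'$ fixes every product $U_{ij}L_{ji}$, so it preserves $Y_\kappa$. Since $Y_\kappa\to\MM_m$ is flat, it pulls flat families back to flat families, and $\lim_{\lambda'}X^\kappa=(\lim_{\lambda'}X)^\kappa$. By \eqref{eq:iter}, proposition \ref{prop:one} and induction on $N$,
\[
\lim\nolimits_\lambda E_\pi\ \supseteq\ \big(\lim\nolimits_{\lambda'}E_{\pi\backslash\kappa}\big)^\kappa\ \supseteq\ (V_{\delta'})^\kappa=V_\delta.
\]

All irreducible components of a flat limit of a variety have the dimension of that variety, and the degree is preserved. We have found distinct components $V_\delta$, and part (1) gives $\sum_\delta\deg V_\delta=\deg E_\pi$. Hence there are no others, and each has multiplicity one.
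\end{proof}

\subsection{Orbit closures}
\begin{proof}[Proof of theorem \ref{thm:orbit}]
Let $n=\dim O_\pi$ and $Z=\lim_\lambda\overline{O_\pi}$. The flat family of $E_\pi$ lies over that of $\overline{O_\pi}$. The equations \eqref{eq:V} other than $U_{ij}=0$ are linear and homogeneous in $L$. So $V_\delta$ projects onto $Z_\delta$, with linear spaces as its scheme-theoretic fibers. In particular $Z_\delta\subseteq Z$, which gives the bound on the number of $U$-squares.

Let $\CC^\times$ act by scaling $L$ alone. For any base $Y$, the equivariant Chow group of $Y\times\gl_N/\bb$ is $\mathrm{CH}_*(Y)[B]$, compatibly with specialization. If $Y$ has pure dimension $n$, then $\mathrm{CH}_n(Y)$ is free on its components. In the class of an invariant subvariety, the coefficient of such a component is the class of the fiber over its generic point.

By lemma \ref{lem:dim}, the part of the class of $E_\pi$ in $\mathrm{CH}_n(\overline{O_\pi})[B]$ is $B^{n-|\pi|}$ times the fundamental cycle. It specializes to $B^{n-|\pi|}$ times the fundamental cycle of $Z$. By theorem \ref{thm:main}(2), the same specialization is the sum of the contributions of the $V_\delta$. Each $V_\delta$ contributes $B^{n-|\pi|}Z_\delta$ if $\dim Z_\delta=n$, and zero otherwise. This proves the equality of cycles, and taking $T$-equivariant classes gives the formula.
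\end{proof}

\begin{rmk*}
Two bijective problems remain. By theorem \ref{thm:RS}, the number of marked pipe dreams with a given link pattern is invariant under rotation, and we have no direct proof of this. Also, the sum rule of \cite{DFZJ,KZJ07} shows that for $N=2n$ their total number is $\det\big(\binom{2i+2j+1}{2i}\big)_{0\le i,j<n}=1,7,307,82977,\ldots$. This determinant counts families of nonintersecting lattice paths, and we have not found a bijection with them.
\end{rmk*}

\end{document}
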